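# A short proof of Perling's theorems on toric reflexive modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perling showed that the Betti numbers of a multigraded reflexive module depend only on its subspace arrangement. For hyperplane arrangements he expressed the Betti numbers and the local cohomology by beta invariants. He also constructed indecomposable maximal Cohen–Macaulay modules of rank $n-1$ over singular simplicial toric rings of dimension $n\ge3$. We derive all four theorems from one observation: in each degree, the Koszul and Čech complexes of the module are instances of the same elementary complex of vector spaces.

## 1. Statements

Let $K$ be any field, let $S=K[x_1,\dots,x_n]$ with its $\mathbb Z^n$-grading, and let $\mathfrak m=(x_1,\dots,x_n)$. We order $\mathbb Z^n$ coordinatewise, write $e_k$ for the unit vectors, and put $\mathbf 1=e_1+\dots+e_n$.

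Let $V$ be a finite-dimensional vector space with $n$ increasing filtrations $(E^k(j))_{j\in\mathbb Z}$, each equal to $0$ for $j\ll0$ and to $V$ for $j\gg0$. They define the $S$-module

$$E=\bigoplus_{c\in\mathbb Z^n}E_c\,x^c\subseteq V\otimes K[x_1^{\pm1},\dots,x_n^{\pm1}],\qquad E_c=\bigcap_{k=1}^nE^k(c_k).$$

Every finitely generated graded reflexive module has this form (Klyachko; see [K, P1]). Indeed, such a module is the intersection of its localizations at primes of height one. Hence it is the intersection of the $n$ modules $E[x_j^{-1}:j\ne k]$, and the degree $c$ part of the $k$-th of these depends only on $c_k$.

The *arrangement* of $E$ is the finite set $\mathcal V=\{E_c:c\in\mathbb Z^n\}$ of all intersections of terms of the filtrations. For $0\neq X\in\mathcal V$ define $c^X\in\mathbb Z^n$ by $c^X_k=\min\{j:X\subseteq E^k(j)\}$. Then

$$X\subseteq E_c\iff c^X\le c. \tag{1}$$

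It follows that $E_{c^X}=X$, so $X\mapsto c^X$ is an embedding of posets. We write $b_{i,c}=\dim\operatorname{Tor}^S_i(E,K)_c$ for the Betti numbers of $E$.

A nonempty list $\mathcal H=(H_1,\dots,H_t)$ of linear hyperplanes has *rank* $r=\operatorname{codim}\bigcap_k H_k$ and *beta invariant* [Cr]

$$\beta(\mathcal H)=(-1)^{r-1}\sum_{A\subseteq\{1,\dots,t\}}(-1)^{|A|}\dim\bigcap_{k\in A}H_k. \tag{2}$$

The intersections in this sum are the *flats* of $\mathcal H$. For a flat $X$, let $\mathcal H|_X$ be the arrangement of hyperplanes $X\cap H$ in $X$, where $H\in\mathcal H$ and $X\not\subseteq H$.

**Theorem 1.** *We have $b_{i,c}=0$ unless $c=c^X$ for some $0\ne X\in\mathcal V$. The number $b_{i,c^X}$ depends only on $i$ and the subspace arrangement $\{Y\in\mathcal V:Y\subseteq X\}$.*

**Theorem 2.** *Suppose that $\mathcal V$ is the set of flats of an essential hyperplane arrangement $\mathcal H$. For every nonzero flat $X$,*

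$$b_{i,c^X}=\begin{cases}\beta(\mathcal H|_X)&\text{if } i=\dim X-1,\\0&\text{otherwise.}\end{cases}$$

**Theorem 3.** *Suppose that every $E^k(j)$ is $0$, $V$ or a hyperplane. Fix $c\in\mathbb Z^n$, and let $\mathcal H(c)$ be the set of hyperplanes among $E^1(c_1),\dots,E^n(c_n)$.*

1. *If some $E^k(c_k)$ is $V$, then $H^i_{\mathfrak m}(E)_c=0$ for all $i$.*
2. *If every $E^k(c_k)$ is $0$, then $H^i_{\mathfrak m}(E)_c$ is $V$ for $i=n$ and $0$ otherwise.*
3. *In all other cases, $\dim H^i_{\mathfrak m}(E)_c$ is $\beta(\mathcal H(c))$ for $i=n+1-\operatorname{rank}\mathcal H(c)$ and $0$ otherwise.*

For the last theorem, let $\sigma$ be a full-dimensional simplicial cone of dimension $n\ge3$, with character lattice $M$. Evaluation at the primitive ray generators embeds $M$ in $\mathbb Z^n$ with finite index $N$. This index is the order of the class group, and $N>1$ exactly when $\sigma$ is not regular. Put $E|_M=\bigoplus_{m\in M}E_mx^m$. This is a module over $R=S|_M=K[\sigma^\vee\cap M]$. As in [P2], decompositions and isomorphisms are $M$-graded.

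Let $a,b\in\mathbb Z^n$ with $a_k<b_k$ for all $k$. Define $T(a,b)$ to be the $S$-module given by

$$V=K^n/K\mathbf 1,\qquad E^k(j)=\begin{cases}0& j<a_k,\\K\bar e_k& a_k\le j<b_k,\\ V& b_k\le j.\end{cases}$$

Its *box* is the set $\{c\in\mathbb Z^n:a\le c\le b-\mathbf 1\}$.

**Theorem 4.**

(a) *The $R$-module $T(a,b)|_M$ is indecomposable of rank $n-1$. It is maximal Cohen–Macaulay (MCM) if and only if its box misses $M$.*

(b) *Up to isomorphism and shift by $M$, one-point boxes give exactly $N-1$ MCM modules. In particular, if $\sigma$ is not regular, then $R$ has an indecomposable graded MCM module of rank $n-1$.*

(c) *Conversely, suppose that $\dim V\ge2$, that each filtration of $E$ has at most one term other than $0$ and $V$, and that distinct such terms meet in $0$. If $E|_M$ is indecomposable and $H^{n-1}_{\mathfrak m}(E)$ is finite-dimensional, then $E\cong T(a,b)$ for some $a,b$.*

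## 2. Earlier work and what is new

Theorems 1–4 are due to Perling. They are Theorems 3.27, 4.5, 4.13 and 5.8–5.9 of [P2], and Section 6 matches the formulations. His proofs develop lcm- and gcd-lattices, syzygies of subspace arrangements, a passage from free to injective resolutions, and codivisorial resolutions. Theorem 2 is then proved by splicing minimal resolutions in a double induction. Theorem 3 requires a second construction of that kind.

Charalambous and Tchernev [CT] proved that the Betti numbers of multigraded modules of generic type are beta invariants. By Gale duality this gives another route to Theorem 2 when there is one hyperplane for each variable. Their proof uses Tchernev's resolution [T], a double complex, the crosscut theorem, and the shellability of geometric semilattices.

**What is new is the proof.** It constructs no free or injective resolution of $E$ and uses no duality theorem, spectral sequence or poset topology. Theorems 2 and 3 become two readings of a single lemma. The background needed is that the Koszul complex computes Tor, that the Čech complex computes local cohomology, and that local cohomology detects depth [BH, §§1.6, 3.5, 3.6].

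The individual ingredients have precedents, although I have not seen them combined in this way.

- The statement of Lemma 6 is known. A dual form is in [CT, §3]. Everitt and Turner [ET, Theorem 8], extending work of Lusztig, prove a generalization by deletion and restriction, without reference to modules. We use the same idea and prove the case we need in full.
- Computing toric cohomology degree by degree from the filtrations goes back to [K].
- Koszul complexes formed from the lower covers of a lattice element, as in (6) below, appear in [CGRST].
- The prototype of Theorem 4, with $n=3$ and $N=2$, is due to Auslander and Reiten [AR].

No result from these papers or from [P2] is assumed in the proofs below.

## 3. The complex of a list of subspaces

Let $W_1,\dots,W_t$ be subspaces of a finite-dimensional vector space $V$, with repetitions allowed. For $A=\{k_1<\dots<k_i\}$ put $W_A=\bigcap_{k\in A}W_k$, with $W_\emptyset=V$, and let $\varepsilon_A=\varepsilon_{k_1}\wedge\dots\wedge\varepsilon_{k_i}\in\bigwedge K^t$. Define a complex $C(V;W_1,\dots,W_t)$ by

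$$C_i=\bigoplus_{|A|=i}W_A\,\varepsilon_A,\qquad \partial(w\,\varepsilon_A)=\sum_{j=1}^i(-1)^{j-1}w\,\varepsilon_{A\setminus\{k_j\}}.$$

Write $h_i(V;W_1,\dots,W_t)$ for its homology. Up to isomorphism, the order of the list does not matter.

The summands with $t\notin A$ form the subcomplex $C(V;W_1,\dots,W_{t-1})$. The quotient is $C(W_t;W_1\cap W_t,\dots,W_{t-1}\cap W_t)$, shifted by one. So there is a long exact sequence

$$\cdots\to h_i(V;W_1,\dots,W_{t-1})\to h_i(V;W_1,\dots,W_t)\to h_{i-1}(W_t;W_1\cap W_t,\dots,W_{t-1}\cap W_t)\to\cdots \tag{3}$$

**Lemma 5.**

(a) *If some $W_k$ equals $V$, the complex is exact.*

(b) *Deleting an entry that is zero, or is contained in another entry, does not change the homology.*

*Proof.* (a) The map $s=\varepsilon_k\wedge(-)$ preserves the complex, and $\partial s+s\partial=1$.

(b) Put the entry last. The third term of (3) then vanishes for all $i$, either trivially or by (a). ∎

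**Lemma 6.** *Let $\mathcal H=(H_1,\dots,H_t)$ be a nonempty list of hyperplanes in $V$, of rank $r$. Then $h_i(V;\mathcal H)=0$ for $i\ne r-1$, and $\dim h_{r-1}(V;\mathcal H)=\beta(\mathcal H)$.*

*Proof.* The sum in (2) is the Euler characteristic of the complex, so it suffices to prove the vanishing. We induct on $t$. For $t=1$ the complex is $H_1\hookrightarrow V$, and the claim is clear.

Let $t\ge2$. By Lemma 5(b) we may assume that the $H_k$ are distinct. Put $Z=H_1\cap\dots\cap H_{t-1}$.

If $Z\subseteq H_t$, the outer terms of (3) come from lists of $t-1$ hyperplanes, of ranks $r$ and $r-1$ respectively. By induction both vanish for $i\neq r-1$, and so does the middle term.

Otherwise choose a line $L\subseteq Z$ with $V=H_t\oplus L$. Each $H_k$ is the sum of its intersections with $H_t$ and $L$. Hence

$$C(V;\mathcal H)=C(H_t;\,H_1\cap H_t,\dots,H_{t-1}\cap H_t,\,H_t)\ \oplus\ C(L;\,L,\dots,L,0).$$

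Both summands are exact by Lemma 5(a). ∎

**Lemma 7.** *For every $E$ as in Section 1, every $c\in\mathbb Z^n$ and every $i$,*

$$\operatorname{Tor}_i^S(E,K)_c\cong h_i(E_c;\,E_{c-e_1},\dots,E_{c-e_n}), \tag{4}$$

$$H^{n-i}_{\mathfrak m}(E)_c\cong h_i(V;\,E^1(c_1),\dots,E^n(c_n)). \tag{5}$$

*Proof.* In degree $c$, the summand of the Koszul complex indexed by $A\subseteq\{1,\dots,n\}$ is

$$E_{c-\sum_{k\in A}e_k}=\bigcap_{k\in A}E_{c-e_k}\subseteq E_c .$$

The summand $E[x_k^{-1}:k\notin A]$ of the Čech complex lies in cohomological degree $n-|A|$. Inverting $x_k$ removes the condition imposed by the $k$-th filtration, so

$$E[x_k^{-1}:k\notin A]_c=\bigcap_{k\in A}E^k(c_k)\subseteq V.$$

In both complexes the maps are signed inclusions. The Koszul signs are ours. The Čech signs become ours after multiplying $\varepsilon_A$ by $\prod_{k\in A}(-1)^{k-1}$. ∎

## 4. Proofs of Theorems 1–3

**Proof of Theorem 1.** Fix $c$ and put $X=E_c$. If $X=0$, the complex in (4) is zero. If $X\neq0$ and $c\ne c^X$, then (1) gives $c^X\le c-e_k$ for some $k$. So $E_{c-e_k}=X$, and the complex is exact by Lemma 5(a).

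Now let $c=c^X$. Each $E_{c-e_k}$ is a member of $\mathcal V$ properly contained in $X$. Conversely, if $Y=E_{c'}\subsetneq X$, then $c'_k<c_k$ for some $k$ by (1), so

$$Y\subseteq X\cap E^k(c_k-1)=E_{c-e_k}.$$

Thus the maximal entries of the list in (4) are exactly the maximal elements $Y_1,\dots,Y_s$ of $\{Y\in\mathcal V:Y\subsetneq X\}$. By Lemma 5(b),

$$\operatorname{Tor}^S_i(E,K)_{c^X}\cong h_i(X;Y_1,\dots,Y_s). \tag{6}$$

The right side depends only on the arrangement in $X$. ∎

**Proof of Theorem 2.** Here $Y_1,\dots,Y_s$ are the hyperplanes of $\mathcal H|_X$. This arrangement has rank $\dim X$ because $\mathcal H$ is essential. Apply Lemma 6 to (6). ∎

**Proof of Theorem 3.** Use (5). Case 1 is Lemma 5(a). In case 2 the complex is $V$ in degree $0$. In case 3, delete zero and repeated entries by Lemma 5(b), and apply Lemma 6. ∎

## 5. Proof of Theorem 4

We first record three facts.

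*Rank and maps.* The ring $R$ contains $x_1^N,\dots,x_n^N$. So $E$, and hence its summand $E|_M$, is finitely generated over $R$. Inverting these monomials turns $E|_M$ into $V\otimes K[M]$. Therefore $E|_M$ has rank $\dim V$, and a graded map $E|_M\to E'|_M$ is a linear map $V\to V'$ carrying $E_m$ into $E'_m$ for all $m\in M$.

Since the ray generators are primitive and $N\mathbb Z^n\subseteq M$, for any $k$ and $j$ there is an $m\in M$ with $m_k=j$ and all other coordinates as large as we wish. For such $m$ we have $E_m=E^k(j)$, and likewise for $E'$. So the graded maps are exactly the linear maps that respect the filtrations.

*The MCM property.* The monomials $x_k^N$ form a system of parameters of $R$. The Čech complex of $E|_M$ on them is the part of the Čech complex of $E$ with degrees in $M$. Hence

$$E|_M\text{ is MCM}\iff H^i_{\mathfrak m}(E)_m=0\ \text{ for all } i<n \text{ and } m\in M. \tag{7}$$

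*Trivial intersections.* If the $n$ spaces $E^k(c_k)$ meet pairwise in $0$, the complex in (5) has only two terms. Then $H^i_{\mathfrak m}(E)_c=0$ for $i<n-1$, and

$$H^{n-1}_{\mathfrak m}(E)_c=\ker\Big(\bigoplus_kE^k(c_k)\to V\Big). \tag{8}$$

**Proof of (a).** Up to a scalar, the only relation among the $\bar e_k$ is $\sum\bar e_k=0$. An endomorphism sends each $\bar e_k$ to some $\lambda_k\bar e_k$, and the relation forces all $\lambda_k$ to be equal. So the graded endomorphism ring is $K$, and $T(a,b)|_M$ is indecomposable of rank $n-1$.

If $c_k\ge b_k$ for some $k$, all local cohomology of $T(a,b)$ vanishes in degree $c$, by (5) and Lemma 5(a). Otherwise (8) applies, because the lines $K\bar e_k$ are distinct for $n\ge3$. The kernel is nonzero exactly when all $n$ lines occur, that is, when $c$ lies in the box. Now use (7).

**Proof of (b).** The graded module $T(a,a+\mathbf 1)|_M$ determines its filtrations up to isomorphism, and hence determines $a$. Shifting by $M$ translates $a$ by $M$. By (a), the module is MCM exactly when $a\notin M$. So the classes correspond to the $N-1$ nonzero elements of $\mathbb Z^n/M$.

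**Proof of (c).** Let $W_k$ be the intermediate term of the $k$-th filtration, or $0$ if there is none. If the sum of the distinct $W_k$ were direct, $V$ would have a basis adapted to all the filtrations, and $E|_M$ would split. So there is a minimal set $I$ such that the $W_k$ with $k\in I$ are distinct and

$$P=\ker\Big(\bigoplus_{k\in I}W_k\to V\Big)\neq0.$$

By (8), $H^{n-1}_{\mathfrak m}(E)_c=P$ whenever $E^k(c_k)$ is $W_k$ for $k\in I$ and $0$ for $k\notin I$. Unless $I=\{1,\dots,n\}$, there are infinitely many such $c$. Hence $I=\{1,\dots,n\}$.

By minimality each projection $P\to W_k$ is injective. Write $W_k=P\oplus W_k'$ accordingly, and choose a complement $V'$ to $\sum W_k$ in $V$. Then

$$V\cong\big(P\otimes (K^n/K\mathbf 1)\big)\oplus W_1'\oplus\dots\oplus W_n'\oplus V',\qquad W_k=(P\otimes\bar e_k)\oplus W_k'.$$

This decomposition respects the filtrations. Indecomposability forces $\dim P=1$ and $W_k'=V'=0$. ∎

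## 6. Comparison with the formulations in [P2]

This section is not needed for the proofs. It checks that the original statements are recovered in full.

**Beta invariants.** Grouping the terms of (2) by flats gives

$$\beta(\mathcal H)=(-1)^{r-1}\sum_Y\mu(Y,V)\dim Y,$$

where $\mu$ is the Möbius function of the flats ordered by inclusion [OT, Lemma 2.35]. This is the invariant used in [P2], with the sign as in Lemma 4.3 there.

**The gcd-lattice form of Theorem 3.** The hypothesis of Theorem 3 is part of the standing assumption of [P2, §4.1]. We do not need the further assumption made there that each hyperplane occurs in only one filtration.

Assume $\dim V\ge2$, since otherwise $E$ is free. Put $d^X=c^X-\mathbf 1$, and let $\mathcal G$ be the closure of the set of all $d^X$ under coordinatewise minima. Perling calls $c$ *adjacent* to $d$ if $d$ is the least element of $\mathcal G$ above $c$. In that case

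$$d\le d^X\iff c\le d^X\iff X\not\subseteq E^k(c_k)\ \text{ for all } k.$$

Taking $X=V$ excludes case 1 of Theorem 3. Taking $X$ to be a hyperplane then gives

$$\mathcal H(c)=\{H:d\not\le d^H\},$$

which is Perling's arrangement $\mathcal H^d$. So case 3 is the formula of [P2, Theorem 4.13]. When $\mathcal H^d$ is empty, the answer is given by case 2. This agrees with [P2, Lemma 4.11]. The convention stated there that the empty arrangement has rank $\dim V$ should be replaced by this separate case.

One may also generate $\mathcal G$ using only those $X$ that carry a nonzero Betti number. We still have $\mathcal H(d)=\mathcal H^d$, and adjacent degrees still have the same local cohomology. To see the latter, let $F_\bullet$ be the minimal free resolution of $E$. The complex $H^n_{\mathfrak m}(F_\bullet)$ computes the local cohomology of $E$, and $H^n_{\mathfrak m}(S(-c^X))$ is $K$ in degrees $\le d^X$ and $0$ elsewhere. So multiplication by $x^{d-c}$ identifies the parts of this complex in degrees $c$ and $d$.

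**The shape of the resolution.** Perling deduces Theorem 2 from a description of the minimal resolution [P2, Theorem 4.4]. That description follows in turn from Theorem 2.

Let $\Omega^i$ be the $i$-th syzygy of $E$, and put $X^i=(\Omega^i)_{c^X}$. The generators of $\Omega^i$ lie in the pairwise incomparable degrees $c^X$ with $\dim X=i+1$. Hence

$$F_i=\bigoplus_{\dim X=i+1}X^i\otimes S(-c^X),$$

with the evident map onto $\Omega^i$.

For $0\le k<\dim X$, let $Q$ be the poset consisting of $X$ and the flats in $X$ of dimension at most $k$. Put $g(0)=0$ and $g(X)=(-1)^k\dim X^k$, and put $g(Y)=(-1)^{\dim Y-1}\beta(\mathcal H|_Y)$ for the other $Y\in Q$. Exactness in degree $c^Z$ gives $\sum_{Y\in Q,\,Y\subseteq Z}g(Y)=\dim Z$ for each nonzero $Z\in Q$. By Möbius inversion,

$$\dim X^k=(-1)^k\sum_{Y\in Q}\mu_Q(Y,X)\dim Y,$$

which is Perling's number $\beta^{k,X}$.

**The MCM modules.** The hypotheses of Theorem 4(c) cover the class of higher-rank modules studied in [P2, §5.2], and our box is the cuboid $C$ there. Thus parts (a) and (c) give [P2, Theorem 5.8], and parts (b) and (c) give the exact count in [P2, Theorem 5.9].
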